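# A short proof of Razgon's lower bound for read-once branching programs, by counting ternary digits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Razgon proved that monotone 2-CNFs of treewidth $k$ can require nondeterministic read-once branching programs of size $n^{\Omega(k)}$. We give a short, self-contained proof. Earlier proofs locate a hard point on each computation by an induction that must handle every order of the variables. We simply stop when half of a fixed set of variables has been read. This point is hard because $(3^h-1)/2$ is written $11\ldots1$ in base 3. The proof uses no matching width, no pathwidth and no normal form for the program. It gives the bound $n^{k/200}$ for every $k\ge1$, on graphs of maximum degree 4.

## 1. The theorem and earlier proofs

For a graph $G=(V,E)$ without isolated vertices, let
$$\phi(G)=\bigwedge_{xy\in E}(x\vee y).$$
The primal graph of this CNF is $G$. We identify an assignment with its set of true variables. The satisfying assignments are then the vertex covers of $G$, which we call *covers*.

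A *nondeterministic read-once branching program* (NROBP) is a directed acyclic multigraph with one source and one sink. Some arcs are labelled by literals, and no variable occurs twice on a directed path. A *full path* is a path from the source to the sink. The program accepts an assignment if the assignment satisfies all labels on some full path. This is the model of [1]. Paths may skip variables and may read them in different orders.

**Theorem.** *For every $k\ge1$ there are infinitely many graphs $G$ of treewidth at most $k$ and maximum degree at most $4$ such that every NROBP for $\phi(G)$ has at least $n^{k/200}$ nodes and at least $n^{k/200}$ arcs, where $n=|V(G)|$.*

### Previous results

Ferrara, Pan and Vardi [9] showed that CNFs of treewidth $k$ have ordered binary decision diagrams of size $n^{O(k)}$. So the exponent is optimal up to a constant factor.

The lower bound $n^{k/c}$, for an absolute constant $c$, is the main theorem of Razgon [1]. It is proved there for $k\ge50$, using graphs of maximum degree 5. The journal version [2] covers $k\ge3$ and simplifies the counting step. Bova, Capelli, Mengel and Slivovsky [3] shortened that step further. The simplest earlier proof I know combines [2] and [3], and has four parts.

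1. Transform the program so that every full path reads every variable.
2. Show that certain graphs have *matching width* $\Omega(k\log n)$: every vertex order has a prefix joined to its complement by a matching of that size. This takes three lemmas. The last is an induction, with a strengthened hypothesis, that compares the positions of the prefixes found in different subtrees.
3. Splice paths to show that the node reached after this prefix forces many variables to be true.
4. Show that few covers contain a given large set.

Amarilli, Capelli, Monet and Senellart [4] prove a general lower bound, exponential in pathwidth, for monotone CNFs of bounded arity and degree. Deducing the theorem from it still requires part 2, or its equivalent for pathwidth. Razgon's later extension [5] uses ternary trees, but keeps the induction of part 2.

### What is new

The new point is that **the hard cut can be specified by its size alone**. We link $k$ ternary trees at their leaves and show that *every* set containing half the leaves of the first tree cuts $\Omega(k\log n)$ edges. This digit count (Lemma 1) replaces all of part 2, and vertex orders never appear.

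Part 1 also disappears, because we splice across an arc of the given program (Lemma 2). As by-products, the degree drops to 4, the constant is explicit, and all $k\ge1$ are covered.

The following ideas are borrowed.

- The splicing argument is Razgon's [1, 2]; see also [3].
- Lemma 3 and its proof are from [3].
- Counting ternary digits is a known way to bound the bisection width of a single tree; see Gerbner et al. [6, Appendix A], and compare [7, Section 1.2].
- Hrubeš and Yehudayoff [8] used cuts of prescribed size in binary trees to prove lower bounds for monotone arithmetic branching programs.

The proof below relies on no cited result.

## 2. The proof

### The graph

Fix $k\ge1$. Let $r$ be any of the infinitely many positive integers with
$$3^r\ge16kr, \tag{1}$$
and put $h=9r$. Let $T$ be the complete rooted ternary tree of height $h$, which has $3^h$ leaves. Take $k$ disjoint copies $T_1,\dots,T_k$ of $T$, and write $t_i$ for the copy in $T_i$ of a vertex $t$. For each leaf $\ell$ of $T$, add the path $\ell_1\ell_2\cdots\ell_k$, called a *leaf path*.

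The resulting graph $G=(V,E)$ has maximum degree 4. By (1), its number of vertices is
$$n=k\,(3^{9r+1}-1)/2\le3^{10r}.$$

To see that $G$ has treewidth at most $k$, give each vertex $t$ of $T$ the bag $\{t_1,\dots,t_k\}$. Subdivide each edge $st$ of $T$ by the $k$ bags
$$\{t_1,\dots,t_i,\ s_i,\dots,s_k\},\qquad i=1,\dots,k,$$
in order from $s$ to $t$. Every edge of $G$ lies in a bag, the bags containing a given vertex form a subtree, and each bag has at most $k+1$ vertices.

### Halving the first tree cuts many edges

Call a set $A\subseteq V$ *halving* if it contains exactly
$$m=\frac{3^h-1}{2}=(\underbrace{11\ldots1}_{9r})_3$$
leaves of $T_1$. An edge is *cut* by $A$ if exactly one of its ends is in $A$.

**Lemma 1.** *Every halving set $A$ cuts at least $8kr$ edges.*

*Proof.* Let $a_i$ be the number of leaves of $T_i$ in $A$, so $a_1=m$. Suppose that $|a_i-m|\ge8kr$ for some $i$. Then for at least $8kr$ leaves $\ell$, exactly one of $\ell_1,\ell_i$ is in $A$. The corresponding leaf paths are disjoint and each contains a cut edge, so we are done.

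Otherwise, by (1), every $a_i$ differs from $m$ by at most $(3^r-1)/2$, the number written with $r$ ones. Such a change to $m$ affects only its last $r$ digits. Hence **every $a_i$ has at least $8r$ ternary digits equal to 1.**

Now write $\mathbf 1_A$ at each leaf of $T_i$ as a telescoping sum along the path from the root. Summing over the leaves gives
$$a_i=3^h\,\mathbf 1_A(\text{root of }T_i)+\sum_{xy}\bigl(\mathbf 1_A(y)-\mathbf 1_A(x)\bigr)\,3^{\operatorname{height}(y)},$$
where $xy$ runs over the edges of $T_i$, with $y$ the child, and leaves have height 0. So, modulo $3^h$, we obtain $a_i$ from 0 by adding or subtracting one power of 3 for each cut edge of $T_i$.

Each such operation creates at most one digit 1. Indeed, adding a power of 3 turns a possibly empty run of 2s into 0s and changes at most one other digit. Subtracting turns a possibly empty run of 0s into 2s and changes at most one other digit. Therefore each of the $k$ trees contains at least $8r$ cut edges. ∎

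### Every full path meets a node that forces many variables

Fix an NROBP for $\phi(G)$. For a path $P$ in it, let $P^+$ be the set of variables that occur unnegated on $P$. By the definition of acceptance,

$$P^+\text{ is a cover for every full path }P,\text{ and every cover contains such a set }P^+. \tag{2}$$

Every node $u$ lies on a full path. Define
$$X(u)=\bigcup_{Q\text{ from the source to }u}Q^+,\qquad\qquad C(u)=\bigcap_{P\text{ full, through }u}P^+ .$$
Thus $X(u)$ holds the variables that *may* be read as true before $u$, and $C(u)$ holds those that *must* be true on a computation through $u$. Call $u$ *heavy* if $|C(u)|\ge kr$.

**Lemma 2.** *Every full path contains a heavy node.*

*Proof.* Along the path, the sets $X(\cdot)$ grow from $\emptyset$ at the source to $V$ at the sink. (For the last claim, let $x\in V$ have a neighbour $y$. By (2), the cover $V\setminus\{y\}$ contains a cover $P^+$, which must contain $x$.)

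So the path has an arc $e=(u,v)$ such that $X(u)$ contains fewer than $m$ leaves of $T_1$ and $X(v)$ contains at least $m$. Choose a halving set $A$ with
$$X(u)\subseteq A\subseteq X(v).$$

Let $xy$ be a cut edge, with $x\in A$ and $y\notin A$, and suppose that $x\notin C(u)$ and $y\notin C(v)$.

- Since $x\notin C(u)$, some path $Q$ from the source to $u$ has $x\notin Q^+$. Also $y\notin Q^+$, because $y\notin X(u)$.
- Since $y\notin C(v)$, some path $R$ from $v$ to the sink has $y\notin R^+$. Also $x\notin R^+$, because $x\in X(v)$ and the program is read-once.

By (2), $(QeR)^+$ is a cover, so $e$ is labelled $x$ or $y$.

Hence every cut edge has an end in $C(u)\cup C(v)\cup e^+$. There are at least $8kr$ cut edges by Lemma 1, and each vertex meets at most four of them. So $|C(u)|+|C(v)|+1\ge2kr$, and $u$ or $v$ is heavy. ∎

### Few covers contain a given large set

**Lemma 3** ([3])**.** *The fraction of covers that contain a given set $S\subseteq V$ is at most $(16/17)^{|S|}$.*

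*Proof.* Let $f(S)$ be the number of covers containing $S$. Let $x\notin S$, and let $N(x)$ be its set of neighbours. The map
$$U\longmapsto (U\cup N(x))\setminus\{x\}$$
sends covers containing $S\cup\{x\}$ to covers containing $S$ but not $x$. It is at most 16-to-one, since $U$ is determined by its image together with $U\cap N(x)$. Thus
$$f(S\cup\{x\})\le16\bigl(f(S)-f(S\cup\{x\})\bigr),$$
that is, $f(S\cup\{x\})\le\frac{16}{17}f(S)$. Now start from the empty set and add one vertex at a time. ∎

### Proof of the theorem

By (2) and Lemma 2, every cover contains $C(u)$ for some heavy node $u$. By Lemma 3, each heavy node accounts for at most a fraction $(16/17)^{kr}$ of the covers. Since $(17/16)^{20}>3$ and $n\le3^{10r}$, the number of heavy nodes is at least
$$(17/16)^{kr}\ \ge\ 3^{kr/20}\ \ge\ n^{k/200}.$$

Finally, every set $V\setminus\{x\}$ is a cover, so $C(\text{sink})=\emptyset$ by (2). Each heavy node therefore has an outgoing arc, and the same bound holds for arcs. ∎

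**Remark.** Condition (1) holds already for some $r=O(\log(k+1))$, so the family starts at a size polynomial in $k$. The parameter $k$ may also grow with $n$. Taking $k=r\ge6$ gives monotone 2-CNFs of treewidth $O(\log n)$ whose NROBPs have size $n^{\Omega(\log n)}$. This is the lower bound needed for the quasi-polynomial separation from decision-DNNFs in [2].
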